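\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\Sc}{{\rm Sc}}
\newcommand{\Rc}{{\rm Rc}}
\newcommand{\E}{{\mathbb E}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Counting formulas for random matrix averages from the Gram--Schmidt process}

\vspace{5mm}
\begin{quote}\small
Abstract: Forrester and Gamburd showed that the joint moments of the secular and
inverse secular coefficients of a random unitary, orthogonal or symplectic matrix
count block matrices with given row and column sums. We give a short
self-contained proof which treats the three groups together. It uses the
Gram--Schmidt process, Wick's formula, and the cancellation of a determinant
against its reciprocal. The formulas are obtained in explicit ranges of the
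matrix size, none of which can be extended by one.
\end{quote}

\section{Introduction}

Many averages over the classical compact groups are integers, and it is natural to
ask what they count. A basic example comes from the secular coefficients $\Sc_p(M)$
and inverse secular coefficients $\Rc_p(M)$ of a matrix $M$, defined by
\begin{equation}
\det(I+tM)=\sum_{p\ge0}\Sc_p(M)t^p,\qquad
\frac1{\det(I-tM)}=\sum_{p\ge0}\Rc_p(M)t^p .
\end{equation}
For a finite sequence $\mu$ of non-negative integers, write $|\mu|$ for its sum and
$\ell(\mu)$ for the number of its non-zero parts, and put
$\Sc_\mu=\prod_i\Sc_{\mu_i}$ and $\Rc_\mu=\prod_i\Rc_{\mu_i}$. Diaconis and Gamburd
\cite{DG} proved that for $N\ge\max(|\mu|,|\tilde\mu|)$ the Haar average
\begin{equation}\label{dg}
\E_{M\in U(N)}\,\Sc_\mu(M)\,\overline{\Sc_{\tilde\mu}(M)}
\end{equation}
is the number of non-negative integer matrices with row sums $\mu$ and column sums
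$\tilde\mu$. They also found that the groups $O(N)$ and $USp(2N)$ count symmetric
matrices. The most general counting formulas of Forrester and Gamburd
\cite[Props.~5 and 6]{FG} allow both kinds of coefficient, for all three groups,
and the objects counted are then block matrices. These formulas are our subject.
The results of \cite{FG} on lattice paths, plane partitions and Hermitian matrices
are not considered.

The derivation in \cite{FG} combines two families of identities for hook Schur
functions. One is the Cauchy and Littlewood identities of Berele and Remmel
\cite{BeRe}. The other, due to Baik and Rains \cite{BaRa}, expresses truncations of
the same sums as group integrals, and rests on character theory. Other routes are
known. Baik and Rains \cite[\S8]{BaRa} construct bases of the relevant invariant
tensors, for every $N$, by a straightening algorithm. For $U(N)$, Gorodetsky
\cite{Go} proves the formula for (\ref{dg}) with the Frobenius characteristic map.
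He also treats products of the $\Rc_p$, and notes that this case follows from
Baxter's evaluation of a Toeplitz determinant. Closest to the present paper is the
work of Howe \cite[Thm.~A]{Ho1}, who computes the moments of the $\Rc_p$ for all
three groups by quoting the first fundamental theorem of invariant theory
\cite{We}. He passes to the $\Sc_p$ by symmetric function operations in \cite{Ho2}.

The proof given here needs no Schur functions, tableaux, irreducible characters or
eigenvalue densities, and it quotes no theorem of invariant theory. We start as
Howe does, by writing a moment of the $\Rc_p$ as the rank of an averaging operator.
The Gram--Schmidt process shows that replacing the Haar matrix by a Gaussian matrix
changes this operator only by an invertible triangular factor, and Wick's formula
then identifies its image. This reproves the first fundamental theorem in a few
lines. The comparison of Haar and Gaussian averages is not claimed as new: we
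recall it from the treatment of $O(N)$ by Kunisky, Moore and Wein
\cite[App.~A]{KMW}. The secular coefficients are then put in by an induction which
preserves the range of $N$. It uses only the cancellation property familiar from
supersymmetric polynomials \cite{St}.

The formulas are stated in Section \ref{block}. They are proved for inverse secular
coefficients in Section \ref{gauss}, and in general in Section \ref{ratio}.
Section \ref{special} recovers the other matrix enumerations of \cite{FG}.

\section{Block matrices and their generating functions}\label{block}

Consider block matrices
\begin{equation}\label{abcd}
\begin{bmatrix}A&B\\ C&D\end{bmatrix}
\end{equation}
where $A$ and $D$ have non-negative integer entries, and $B$ and $C$ have entries
$0$ or $1$. Let $N^{\rm U}_{\mu\nu,\tilde\mu\tilde\nu}$ be the number of these for
which the upper rows have sums $\mu$, the lower rows have sums $\nu$, the left
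columns have sums $\tilde\mu$ and the right columns have sums $\tilde\nu$.

Next require (\ref{abcd}) to be symmetric, with $A$ and $D$ square and with row sums
$\mu$ and $\nu$ as before. Let $N^{\rm O}_{\mu\nu}$ count such matrices when the
diagonal entries of $A$ are zero and those of $D$ are even. Let
$N^{\rm Sp}_{\mu\nu}$ count them when the diagonal entries of $A$ are even and those
of $D$ are zero.

Summing over each free entry separately shows that these numbers are the
coefficients of
$\alpha^\mu\beta^\nu\tilde\alpha^{\tilde\mu}\tilde\beta^{\tilde\nu}$, or of
$\alpha^\mu\beta^\nu$, in
\begin{align}
G^{\rm U}&=\frac{\prod_{i,j}(1+\alpha_i\tilde\beta_j)\prod_{i,j}(1+\beta_i\tilde\alpha_j)}
{\prod_{i,j}(1-\alpha_i\tilde\alpha_j)\prod_{i,j}(1-\beta_i\tilde\beta_j)},\label{GU}\\
G^{\rm O}&=\frac{\prod_{i,j}(1+\alpha_i\beta_j)}
{\prod_{i<j}(1-\alpha_i\alpha_j)\prod_{i\le j}(1-\beta_i\beta_j)},\label{GO}\\
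G^{\rm Sp}&=\frac{\prod_{i,j}(1+\alpha_i\beta_j)}
{\prod_{i\le j}(1-\alpha_i\alpha_j)\prod_{i<j}(1-\beta_i\beta_j)}.\label{GS}
\end{align}
The result to be proved is the following.

\begin{prop}\label{main}
If $\min\big(|\mu|+\ell(\nu),\,|\tilde\mu|+\ell(\tilde\nu)\big)\le N$, then
\begin{equation}\label{U}
\E_{M\in U(N)}\,\Sc_\mu(M)\Rc_\nu(M)\,
\overline{\Sc_{\tilde\mu}(M)\Rc_{\tilde\nu}(M)}=N^{\rm U}_{\mu\nu,\tilde\mu\tilde\nu}.
\end{equation}
If $|\mu|+\ell(\nu)\le N$, or if $|\mu|+|\nu|\le 2N+1$, then
\begin{equation}\label{O}
\E_{M\in O(N)}\,\Sc_\mu(M)\Rc_\nu(M)=N^{\rm O}_{\mu\nu}.
\end{equation}
If $|\mu|+\ell(\nu)\le 2N+1$, then
\begin{equation}\label{S}
\E_{M\in USp(2N)}\,\Sc_\mu(M)\Rc_\nu(M)=N^{\rm Sp}_{\mu\nu}.
\end{equation}
\end{prop}

We remark that (\ref{O}) and (\ref{S}) are stated in \cite[Prop.~6]{FG} without a
range for $N$, while (\ref{U}) is stated in \cite[Prop.~5]{FG} for
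$N\ge\max(|\mu|,|\nu|,|\tilde\mu|,|\tilde\nu|)$. The latter condition implies ours
when one of the four sequences is empty, but in general it is insufficient. If $N=1$
and all four sequences equal $(1)$, the average is $1$ and the count is $2$. The
comparison of degrees used in \cite{FG} justifies the range
$N\ge\max(|\mu|+|\nu|,|\tilde\mu|+|\tilde\nu|)$, which Proposition \ref{main}
contains.

From now on $K$ denotes any one of the three groups, and objects carrying a tilde
are omitted unless $K=U(N)$. Zero parts can be inserted or deleted without changing
either side of (\ref{U})--(\ref{S}).

\section{Inverse secular coefficients and Gaussian matrices}\label{gauss}

In this section $\mu$ and $\tilde\mu$ are empty, so only the block $D$ is present.

The groups $O(N)$, $U(N)$ and $USp(2N)$ consist of the unitary $N\times N$ matrices
over the real numbers, the complex numbers and the quaternions. We write a
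quaternion as a complex block
$\left[\begin{smallmatrix}u&v\\-\bar v&\bar u\end{smallmatrix}\right]$, so that the
matrices have size $d=N$, $N$ and $2N$ respectively. Put $J=I$ for $O(N)$. For
$USp(2N)$ let $J$ be block diagonal with blocks
$\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. In both cases
$MJM^T=J$ for $M\in K$.

For each non-zero part $\nu_r$ take a row vector $x_r=(x_{r1},\dots,x_{rd})$ of
indeterminates, and for each non-zero part $\tilde\nu_s$ take a row vector $y_s$.
Let $W$ be the space of complex polynomials which are homogeneous of degree $\nu_r$
in each $x_r$ and of degree $\tilde\nu_s$ in each $y_s$. A complex $d\times d$
matrix $g$ acts on $W$ by the substitution
$$
\rho(g):\quad x_r\mapsto x_rg,\qquad y_s\mapsto y_s\bar g ,
$$
and $\rho(gh)=\rho(g)\rho(h)$. The substitutions with $g\in K$ fix the scalar
products
$$
q_{rs}=\begin{cases}
x_ry_s^T& \text{for } U(N),\\
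x_rx_s^T\quad(r\le s)& \text{for } O(N),\\
x_rJx_s^T\quad(r<s)& \text{for } USp(2N).
\end{cases}
$$
The monomials in the $q_{rs}$ with the degrees prescribed for $W$ are indexed by
exactly the matrices $D$ that we wish to count. The monomial $q^D$ contains $q_{rs}$
to the power $D_{rs}$, except that for $O(N)$ it contains $q_{rr}$ to the power
$D_{rr}/2$. Let $Q\subseteq W$ be the span of the $q^D$.

\begin{prop}\label{rank}
For every $N$ we have
$\E_{M\in K}\,\Rc_\nu(M)\overline{\Rc_{\tilde\nu}(M)}=\dim Q$.
\end{prop}

\noindent Proof. \quad
Put $P=\E_{M\in K}\,\rho(M)$. Invariance of Haar measure gives $P\rho(M)=P$ for all
$M\in K$, and hence $P^2=P$. For a diagonal matrix the monomials in $W$ are
eigenvectors of $\rho$, so diagonalizing $M$ gives
${\rm tr}\,\rho(M)=\Rc_\nu(M)\overline{\Rc_{\tilde\nu}(M)}$. The average in question
is therefore ${\rm tr}\,P=\dim PW$. Since $P$ fixes every element of $Q$, it remains
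to show that $PW\subseteq Q$.

Let $Z$ be a real, complex or quaternion $N\times N$ matrix, according to $K$, with
independent standard Gaussian entries. In the quaternion case this means that all
the $u$'s and $v$'s are independent standard complex Gaussians. For $O(N)$ and
$USp(2N)$ we have $\E\,Z_{ai}Z_{bj}=J_{ab}J_{ij}$, and so
$$
\E\,(x_rZ)_i(x_sZ)_j=J_{ij}\,x_rJx_s^T .
$$
For $U(N)$ we have $\E\,(x_rZ)_i(y_s\bar Z)_j=\delta_{ij}\,x_ry_s^T$, while a product
of two coordinates of the same kind has mean zero. Wick's formula \cite{Is} says
that the mean of a product of linear forms in centred Gaussian variables is the sum,
over all pairings of the factors, of the product of the means of the pairs. Applied
to each monomial of $W$, it gives
\begin{equation}\label{wick}
\big(\E\,\rho(Z)\big)W\subseteq Q .
\end{equation}

Almost surely $Z$ is invertible. The Gram--Schmidt process on its columns, over the
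appropriate scalars, then gives $Z=MT$ with $M\in K$ and with $T$ an upper
triangular $d\times d$ matrix with positive diagonal. (For quaternions the diagonal
blocks of $T$ are positive multiples of $I_2$.) The entries of $T$ are bounded by
$\|Z\|$, so they have all moments. Now $\rho(T)$ sends $x_{rj}$ to
$T_{jj}x_{rj}+\sum_{i<j}T_{ij}x_{ri}$, and acts in the same way on $y_{sj}$ through
$\bar T$. Order the monomials of $W$ by the sum of the second indices of their
factors. In this basis $\rho(T)$ is triangular with positive diagonal. The same then
holds for $\E\,\rho(T)$, which is therefore invertible. As $P\rho(Z)=P\rho(T)$, we
conclude from (\ref{wick}) that
$$
PW=P\big(\E\,\rho(T)\big)W=P\big(\E\,\rho(Z)\big)W\subseteq PQ=Q .
$$
\hfill$\square$

\medskip
The size of the group enters only at the next step.

\begin{prop}\label{indep}
Under the hypotheses of Proposition \ref{main}, with $\mu$ and $\tilde\mu$ empty,
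the $q^D$ are linearly independent. Consequently (\ref{U})--(\ref{S}) hold in this
case.
\end{prop}

\noindent Proof. \quad
Let $X$ and $Y$ be the matrices with rows $x_r$ and $y_s$. Every complex matrix of
rank at most $N$ has the form $XY^T$. Every complex symmetric matrix of rank at most
$N$ has the form $XX^T$, and every antisymmetric one of rank at most $2N$ has the
form $XJX^T$. These rank conditions are automatic when
$\min(\ell(\nu),\ell(\tilde\nu))\le N$, $\ell(\nu)\le N$ and $\ell(\nu)\le2N+1$
respectively, the last because an antisymmetric matrix has even rank. The $q_{rs}$
then take arbitrary complex values, so distinct monomials in them are independent.

There remains $O(N)$ with $|\nu|\le 2N+1$. Write $q^D=q_{r_1s_1}\cdots q_{r_es_e}$,
where $e=|\nu|/2\le N$. The monomial $\prod_{k=1}^e x_{r_kk}x_{s_kk}$ occurs in
$q^D$ with a positive coefficient. It occurs in no other $q^{D'}$, because each
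factor $q_{rs}=\sum_ix_{ri}x_{si}$ contributes two variables with the same second
index, so that this monomial determines the factors.
\hfill$\square$

\medskip
We remark that by Proposition \ref{rank} any linear relation among the $q^D$ makes
the average smaller than the count. The relation $\det[q_{rs}]=0$ occurs for $U(N)$
with $\nu=\tilde\nu=(1^{N+1})$, and for $O(N)$ with $\nu=(2^{N+1})$. The relation
${\rm Pf}[q_{rs}]=0$ occurs for $USp(2N)$ with $\nu=(1^{2N+2})$. Thus none of the
four bounds in Proposition \ref{main} can be raised by one.

\section{Cancellation in ratios of characteristic polynomials}\label{ratio}

The averages in Proposition \ref{main} are the coefficients of the formal power
series
\begin{equation}\label{F}
F=\E_{M\in K}\,\frac{\prod_i\det(I+\alpha_iM)}{\prod_j\det(I-\beta_jM)}\cdot
\frac{\prod_i\det(I+\tilde\alpha_i\bar M)}{\prod_j\det(I-\tilde\beta_j\bar M)} .
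\end{equation}
On setting $\alpha_1=-t$ and $\beta_1=t$, two determinants cancel and $F$ becomes
independent of $t$. So do the generating functions (\ref{GU})--(\ref{GS}). Indeed,
the factors containing $t$ multiply to the same expression in the numerator and in
the denominator, namely
$$
\prod_i(1+t\tilde\alpha_i)\prod_j(1-t\tilde\beta_j)\ \text{ for }G^{\rm U},\qquad
(1-t^2)\prod_{i>1}(1+t\alpha_i)\prod_{j>1}(1-t\beta_j)\ \text{ for }G^{\rm O},\ G^{\rm Sp}.
$$
Write $\Delta(\mu;\nu)$ for the average minus the count, with $\tilde\mu$ and
$\tilde\nu$ held fixed. Taking the coefficient of $t^p$ shows that for all $N$, all
$p\ge1$ and all sequences $\kappa$ and $\nu$,
\begin{equation}\label{rec}
\sum_{k=0}^p(-1)^k\,\Delta\big((k,\kappa);(p-k,\nu)\big)=0 .
\end{equation}

\noindent Proof of Proposition \ref{main}. \quad
We use induction on $|\mu|+|\tilde\mu|$. When this is zero, the result is
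Proposition \ref{indep}. Otherwise we may suppose that $|\mu|>0$, since complex
conjugation and transposition exchange the two pairs of sequences in (\ref{U}).
Delete zero parts and write $\mu=(p,\kappa)$ with $p\ge1$. The term $k=p$ of
(\ref{rec}) is $\pm\Delta(\mu;\nu)$. In each of the other terms $|\mu|$ has gone down
by at least one, $\ell(\nu)$ has gone up by one, and $|\mu|+|\nu|$ is unchanged.
Those terms therefore still satisfy the hypothesis on $N$, and they vanish by
induction. Hence $\Delta(\mu;\nu)=0$.
\hfill$\square$

\section{Special cases and further symmetrizations}\label{special}

Taking $\nu$ and $\tilde\nu$ empty gives the three formulas of Diaconis and Gamburd.
Taking $\nu$ and $\tilde\mu$ empty leaves only the block $B$. Thus
$\E_{M\in U(N)}\Sc_\mu(M)\overline{\Rc_{\tilde\nu}(M)}$ counts the $0$--$1$ matrices
with row sums $\mu$ and column sums $\tilde\nu$ whenever
$N\ge\min(|\mu|,\ell(\tilde\nu))$. This is \cite[Prop.~4]{FG}, except that the number
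of rows has to be removed from the minimum printed there, as the example $N=1$,
$\mu=(2)$, $\tilde\nu=(1,1)$ shows.

The second range for $O(N)$ gives \cite[Prop.~1]{FG}, together with its refinement
by the trace.

\begin{cor}
Let $N\ge|\mu|$. The number of symmetric non-negative integer matrices with row sums
$\mu$ and trace $p$ is $\E_{M\in O(N)}\Sc_p(M)\Sc_\mu(M)$. Without the condition on
the trace, the number is $\E_{M\in O(N)}\det(I+M)\Sc_\mu(M)$.
\end{cor}

\noindent Proof. \quad
Moving the diagonal entries into a new last row and column gives a bijection with
the symmetric matrices having zero diagonal and row sums $(\mu,p)$. If $p\le N$, then
$|\mu|+p\le2N$ and (\ref{O}) applies. If $p>N$, the count and the average are both
zero. Summing over $p$ gives the second statement.
\hfill$\square$

\medskip
Finally, put $\alpha=(\chi_0,t_1,\dots,t_n)$, $\beta=(\chi_1)$ and
$\tilde\alpha=(t_1,\dots,t_n)$, with no $\tilde\beta$. By (\ref{U}), the coefficient
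of $t^\lambda$ in (\ref{F}) agrees for $N\ge|\lambda|$ with that in
$$
\prod_{i=1}^n\frac{1+\chi_1t_i}{1-\chi_0t_i}\prod_{i,j=1}^n\frac1{1-t_it_j}.
$$
This identity underlies \cite[Prop.~2]{FG} on doubly symmetric matrices. (The wider
range $N\ge|\lambda|/2$ printed there fails for $n=N=1$, $\lambda=(2)$, $\chi_0=1$,
$\chi_1=0$.) Setting $\chi_0=\chi_1=0$ and squaring gives the identity underlying
\cite[Prop.~3]{FG} on centrally symmetric matrices.

\end{document}
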